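\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf From Gaussian conditioning to fractional stochastic calculus.
The interacting L\'evy area of fractional Brownian motion with Hurst index
$\alpha\in(0,\frac14)$}
\end{center}
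\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
When the Hurst index $\alpha$ of a planar fractional Brownian motion is below $1/4$, the L\'evy area of the regularized path diverges as the ultra-violet cut-off is removed. Magnen and Unterberger obtained a finite area by penalizing the Gaussian measure with a quartic interaction. Their proof, for $\alpha\in(\frac18,\frac14)$ and small coupling, is a multi-scale cluster expansion with renormalization.

We give a proof based on Gaussian conditioning and two one-loop integrals. It holds for all $\alpha\in(0,\frac14)$ and all couplings. It also identifies the limit: the Fourier normal ordered area plus the increments of an independent fractional Brownian motion of index $2\alpha$. One clause of the original statement, on connected moments, has to be understood as referring to the normal ordered part of the free area. We prove it in that form, and show that no probability law satisfies it if it refers to the whole free area.
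\end{quote}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Integration against an irregular path requires more data than the path itself. Rough path theory \cite{Lyo} identifies these data as iterated integrals. For a planar path $\phi=(\phi_1,\phi_2)$ with increments $\delta\phi(s,t)=\phi(t)-\phi(s)$, the first one not determined by the increments is
\begin{equation}\label{eq:area}
\A(s,t)=\int_s^t\delta\phi_2(s,u)\,d\phi_1(u),
\end{equation}
which is equivalent to the L\'evy area. For smooth paths it has the {\em Chen property}
\begin{equation}\label{eq:chen}
\A(s,t)=\A(s,u)+\A(u,t)+\delta\phi_2(s,u)\,\delta\phi_1(u,t),
\end{equation}
and the four integrals $\A_{ik}(s,t)=\int_s^t\delta\phi_k(s,u)\,d\phi_i(u)$ have the {\em shuffle property} $\A_{ik}+\A_{ki}=\delta\phi_i\,\delta\phi_k$.

Let $\phi$ be a fractional Brownian motion (fBm) with Hurst index $\alpha\le1/4$. The usual approximations of (\ref{eq:area}) then diverge \cite{CQ}; after rescaling they converge to an independent Brownian motion \cite{Unt08,Hai}. Substitutes for $\A$ exist by an abstract argument \cite{LV}, and explicit ones are built in \cite{Unt09,NT,Xu}, although no square-integrable lift can be a local function of the path \cite{CF}.

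Magnen and Unterberger \cite{MU} proposed to keep the true integral $\A^{\to\rho}$ of the field $\phi^{\to\rho}$, cut off at frequency $M^\rho$, and to change the measure. The divergence of the area is carried by two stationary fields $\partial\A^\pm$, each bilinear in $(\phi_1,\phi_2)$. For a compact interval $V$ and a coupling constant $\lambda>0$, their {\em $(\phi,\partial\phi,\sigma)$-model} is the probability measure
\begin{equation}\label{eq:model}
d\PP_{\lambda,V,\rho}=\frac1Z\exp\Big(-\frac{c'_\alpha\lambda^2}{2}\sum_\pm\iint_{V\times V}
\frac{\partial\A^\pm(t_1)\,\partial\A^\pm(t_2)}{|t_1-t_2|^{4\alpha}}\,dt_1dt_2\Big)\,d\mu,
\end{equation}
where $\mu$ is the free Gaussian measure. Two definitions of $\partial\A^\pm$ appear in \cite{MU}, one ordering the factors by {\em frequency} and the other by {\em scale}. We treat both. They are recalled in section 1, together with the {\em boundary term} $\A_\partial$, an explicit element of the second Gaussian chaos. We put
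\[
K_1=\frac1{2\pi}\int_\R(1-\cos\xi)\,|\xi|^{-1-4\alpha}\,d\xi .
\]

\begin{Theorem}\label{th:main}
Let $\alpha\in(0,\frac14)$ and $\lambda>0$. Let $\rho\to\infty$ and $V\uparrow\R$, at arbitrary relative speed.
\begin{enumerate}
\item (convergence) Under $\PP_{\lambda,V,\rho}$ the pair $(\delta\phi^{\to\rho},\A^{\to\rho})$ converges in law to a pair $(\delta\phi,\A)$, for the norm
\[
\sup_{s<t}\frac{|\delta\phi(s,t)|}{|t-s|^\beta}+\sup_{s<t}\frac{|\A(s,t)|}{|t-s|^{2\beta}}
\]
on any compact interval and for any $\beta\in(0,\alpha)$. All joint moments converge. In the limit $\phi$ has its free law, that of planar fBm, and
\begin{equation}\label{eq:limit}
\A(s,t)=\A_\partial(s,t)+\frac1\lambda\big(\delta Y^+(s,t)-\delta Y^-(s,t)\big).
\end{equation}
Here $Y^\pm$ are fBm's with $\E[\delta Y^\pm(s,t)^2]=2K_1|t-s|^{4\alpha}$, independent of each other and of $(\phi,\A_\partial)$.

\item (rough path properties) The limit has the Chen and shuffle properties, and $\A$ is a.s.\ $2\beta$-H\"older on compact intervals for every $\beta<\alpha$.

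\item (moments) The limiting expectation $\langle\cdot\rangle_\lambda$ satisfies
\[
\langle\A(s,t)^2\rangle_\lambda=\Big(\frac4{\lambda^2}K_1+K_2\Big)|t-s|^{4\alpha},\qquad
\langle\A(s,t)^{2n}\rangle_\lambda\le(Cn)^{2n}|t-s|^{4n\alpha}\quad(n\ge1).
\]
For the frequency ordering, $K_2=8\pi K_1/\alpha$. For the scale ordering, $K_2$ is a bounded function of $t-s$, independent of $\lambda$ and invariant under dilation by $M$.

\item (connected moments) Apart from the variance, the connected moments of $\A(s,t)$ are those of $\A_\partial(s,t)$ in the free Gaussian theory. The odd ones vanish, and that of order $2n\ge4$ is $(2n-1)!\,\tr(G_{s,t}G_{s,t}^*)^n$, with $G_{s,t}$ the explicit operator of Lemma \ref{lem:split}.
\end{enumerate}
\end{Theorem}

This is Theorem 0.1 of \cite{MU}, without the restrictions $\alpha>1/8$ and $\lambda$ small, and with the limit identified. Three points about the original statement need care.

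\begin{itemize}
\item[(a)] The volume is implicit there. As in the later version \cite{MU2}, we let $V$ and $\rho$ grow together. Since their relative speed is free, the theorem also applies to any infinite-volume limit points taken at fixed $\rho$. Such limit points exist by the tightness proved in \S\ref{sec:final}; their uniqueness is neither needed nor claimed.

\item[(b)] The variance formula of \cite{MU} is derived with the frequency ordering, and in that case we recover it with a constant $K_2$. The scale ordering has only a discrete dilation symmetry, which accounts for the form of $K_2$ in item 3.

\item[(c)] In \cite{MU} the connected moments other than the variance are said to be those of the free theory. Item 4 proves this with $\A_\partial$ as the free quantity. If the whole free area is meant, the assertion is false, and we do not claim it: by Proposition \ref{prop:nogo}, no random variable has those connected moments.
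\end{itemize}

The mechanism of the proof was found by Magnen and Unterberger. A Hubbard--Stratonovich field $\sigma$ turns the quartic interaction into a cubic vertex. Summing the chain of bubble diagrams $\Gamma$ formally gives $\sigma$ the covariance $(|\xi|^{1-4\alpha}+\lambda^2\Gamma)^{-1}$, which vanishes in the limit because $\Gamma$ diverges. The difficulty is to justify this {\em screening} uniformly in the volume. To our knowledge the only earlier proof is that of \cite{MU,MU2}. It combines horizontal and vertical cluster expansions, Mayer expansions, counterterms at each scale and an auxiliary sextic interaction.

We replace these steps by one inequality, Theorem \ref{th:screen}, which bounds the covariance of $\sigma$ by a constant times $\Gamma^{-1}$. Once $\phi_2$ is integrated out, the measure on $(\phi_1,\sigma)$ is positive, and each of the two fields is Gaussian given the other. Given $\phi_1$, the variance of $\sigma$ is bounded by the value of a quadratic functional at any trial vector. We choose a trial vector that contains the inverse covariance of $\phi_1$ given $\sigma$. The interaction then cancels exactly from its mean, and its fluctuations are no larger than in the free theory, up to a constant.

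Several ingredients are classical. Working with resolvents of the intermediate field, bounded by $1$, is the starting point of the loop vertex expansion \cite{Riv}. Estimating a variance with a trial vector is in the spirit of the Bogoliubov inequality as used in \cite{MW}. The parameter $\kappa$ of Theorem \ref{th:screen} is that of the non-commutative Khintchine inequality \cite{LP}. The splitting of the area is Unterberger's Fourier normal ordering \cite{Unt09}. Beyond textbook facts, the only result we use without proof is the boundedness of the Hilbert transform for power weights.

\medskip

Section 1 defines the model. Section 2 is independent of it and contains the bounds for a general cubic vertex. Section 3 estimates the two one-loop integrals and proves Theorem \ref{th:main}. Section 4 settles point (c).

\medskip

{\bf Notations.}
\begin{enumerate}
\item $\E$ is the free Gaussian expectation. Brackets denote interacting expectations.
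\item Hilbert spaces are real and separable, with scalar product $(\cdot,\cdot)$ and norm $|\cdot|$. The Hilbert--Schmidt norm of an operator is $\|\cdot\|_2$. A {\em white noise} over a Hilbert space is a formal sum $\sum x_ne_n$, with $(e_n)$ an orthonormal basis and the $x_n$ independent standard Gaussian variables.
\item $\hat f(\xi)=\int e^{\II t\xi}f(t)\,dt$, and $|\partial|^\theta$ is the Fourier multiplier $|\xi|^\theta$.
\item $\Lambda=M^\rho$. Constants $C,\eps>0$ may depend on $\alpha$, $\lambda$ and the partition of unity, but never on $V$ or $\rho$.
\end{enumerate}

\section{Statement of the problem}

\subsection{Scale decompositions}

Fix $M>1$ and a smooth even function $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-M,M]$. For $j\in\Z$ put $\chi_j(\xi)=\chi(M^{-j}\xi)-\chi(M^{1-j}\xi)$. These functions are non-negative, are supported in $M^{j-1}\le|\xi|\le M^{j+1}$, and sum to $1$ for $\xi\ne0$.

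A {\em mode} is a pair $\omega=(\xi,j)\in\Omega:=\R\times\Z$. We give $\Omega$ the measure $d\omega=\chi_j(\xi)\,d\xi$, so that $\int g(\xi)\,d\omega=\int g(\xi)\,d\xi$. Let $H$ be the real Hilbert space of functions $a\in L^2(\Omega;\mathbb C)$ with $a(-\xi,j)=\overline{a(\xi,j)}$. An orthonormal basis $(e_n)$ of $H$ is also one of $L^2(\Omega;\mathbb C)$. Let $\Pi_\rho$ be the projection onto the modes with $j\le\rho$.

\begin{Definition}[free field]
Let $\mu$ be the law of two independent white noises $x,y$ over $H$. Set
\[
\delta\phi_1(s,t)=\int\frac{e^{\II t\xi}-e^{\II s\xi}}{|\xi|^{1/2+\alpha}}\,x(\omega)\,d\omega=:(x,a_{s,t}),
\qquad \delta\phi_2(s,t)=(y,a_{s,t}).
\]
The smooth field $\phi^{\to\rho}$ is obtained by replacing $a_{s,t}$ with $\Pi_\rho a_{s,t}$, and $\A^{\to\rho}$ is its integral (\ref{eq:area}).
\end{Definition}

Since $|a_{s,t}|^2=C|t-s|^{2\alpha}$, the field $\phi$ is a planar fBm. The modes with a given $j$ form the independent scale component $\phi^j$ of \cite{MU}. We use all scales $j\le\rho$, as in \cite{MU2}. The additional infra-red cut-off $j\ge-\rho$ suggested in \cite[\S5]{MU} may be included in $\Pi_\rho$, for $\rho\ge1$, without changing any argument.

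\subsection{A Fourier analysis of the area}

Put $dm=|\xi_1\xi_2|^{-1-2\alpha}d\omega_1d\omega_2$, and let $m_\rho$ be the restriction of $m$ to $j_1,j_2\le\rho$. Suppose that a symbol $k\in L^2(m)$ is turned into its complex conjugate by $(\xi_1,\xi_2)\mapsto(-\xi_1,-\xi_2)$. Then
\[
I(k):=\iint k(\omega_1,\omega_2)\,|\xi_1\xi_2|^{-1/2-\alpha}\,x(\omega_1)y(\omega_2)\,d\omega_1d\omega_2
\]
has the form $(x,Gy)$, for an operator $G$ on $H$ with $\|G\|_2^2=\int|k|^2dm$. We write $I_\rho(k)=I(k{\bf 1}_{j_1,j_2\le\rho})$ for $k\in L^2(m_\rho)$.

\begin{Definition}[singular fields]
Let $p(\omega_1,\omega_2)$ be $1$, $\frac12$ or $0$ according as $\omega_1$ is lower than, level with or higher than $\omega_2$. Modes are compared through $|\xi|$ in the {\em frequency ordering} and through $j$ in the {\em scale ordering}. Set
\[
v=(v_+,v_-)=\big(\II\xi_1p,\ \II\xi_2(1-p)\big),\qquad
\partial\A^\pm(t)=I_\rho\big(v_\pm e^{\II t(\xi_1+\xi_2)}\big).
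\]
\end{Definition}

For the scale ordering this reads $\partial\A^+=\sum_{j<k\le\rho}\partial\phi_1^j\phi_2^k+\frac12\sum_{j\le\rho}\partial\phi_1^j\phi_2^j$, and $\partial\A^-$ is obtained by exchanging the indices $1$ and $2$. In both orderings $p\neq0$ forces $|\xi_1|\le M^2|\xi_2|$, and $p\neq1$ forces $|\xi_2|\le M^2|\xi_1|$. Hence
\begin{equation}\label{eq:v}
|v|\le M^2\min(|\xi_1|,|\xi_2|).
\end{equation}
In particular $v\in L^2(m_\rho)$, and $\partial\A=(\partial\A^+,\partial\A^-)$ is a smooth stationary process. So (\ref{eq:model}) is well defined.

\begin{Lemma}[Fourier normal ordering]\label{lem:split}
Let
\[
k_{s,t}=-p\,e^{\II s\xi_2}\big(e^{\II t\xi_1}-e^{\II s\xi_1}\big)+(1-p)\,e^{\II t\xi_1}\big(e^{\II t\xi_2}-e^{\II s\xi_2}\big),
\]
and define $\A_\partial(s,t)=I(k_{s,t})=:(x,G_{s,t}y)$. Then $\|G_{s,t}\|_2^2=K_2|t-s|^{4\alpha}$, with $K_2$ as in Theorem \ref{th:main}, and
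\begin{equation}\label{eq:split}
\A^{\to\rho}(s,t)=(x,\Pi_\rho G_{s,t}\Pi_\rho y)+\int_s^t(\partial\A^+-\partial\A^-)(u)\,du.
\end{equation}
\end{Lemma}

{\bf Proof.} With $E=\int_s^te^{\II u(\xi_1+\xi_2)}du$, the symbol of $\A^{\to\rho}(s,t)$ is
\[
\II\xi_1E-e^{\II s\xi_2}\big(e^{\II t\xi_1}-e^{\II s\xi_1}\big)
=-\II\xi_2E+e^{\II t\xi_1}\big(e^{\II t\xi_2}-e^{\II s\xi_2}\big).
\]
Adding $p$ times the left side to $1-p$ times the right side gives (\ref{eq:split}).

In the first term of $k_{s,t}$ we have $|\xi_2|\ge M^{-2}|\xi_1|$. Now
\[
\int_{|\xi_2|\ge r}\frac{d\xi_2}{|\xi_2|^{1+2\alpha}}=\frac{r^{-2\alpha}}\alpha,\qquad
\int\frac{|e^{\II t\xi_1}-e^{\II s\xi_1}|^2}{|\xi_1|^{1+4\alpha}}\,d\xi_1=4\pi K_1|t-s|^{4\alpha}.
\]
So this term has squared norm at most $C|t-s|^{4\alpha}$ in $L^2(m)$, and so has the second. For the frequency ordering the two terms have disjoint supports up to a null set, and $r=|\xi_1|$; this gives $K_2=8\pi K_1/\alpha$. For the scale ordering, $|k_{s,t}|$ depends on $s,t$ only through $t-s$, and the substitution $(\xi_i,j_i)\mapsto(M\xi_i,j_i+1)$ gives the invariance of $K_2$. \eop

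\subsection{The interaction}

The constant $c'_\alpha>0$ in (\ref{eq:model}) is such that $c'_\alpha|t|^{-4\alpha}$ has Fourier transform $|\xi|^{4\alpha-1}$. On $\HH=L^2(\R;\R^2)$ define
\[
\|f\|_-^2=\frac1{2\pi}\int|\hat f(\xi)|^2|\xi|^{4\alpha-1}d\xi,\qquad Jf=|\partial|^{2\alpha-1/2}({\bf 1}_Vf).
\]
The operator $J$ is bounded on $\HH$, because $|t|^{-4\alpha}$ is locally integrable. The weight in (\ref{eq:model}) is
\begin{equation}\label{eq:X}
e^{-|X|^2/2},\qquad X:=\lambda J\,\partial\A\in\HH .
\end{equation}

The volume will enter our estimates only through the inequality
\begin{equation}\label{eq:J}
|Jf|=\|{\bf 1}_Vf\|_-\le C\|f\|_-.
\end{equation}
To see it, write ${\bf 1}_{[c,d]}(t)=\frac12(\sgn(t-c)-\sgn(t-d))$. Translations preserve $\|\cdot\|_-$. Multiplication by $\sgn t$ acts on $\hat f$ as the Hilbert transform, up to a factor of modulus $1$. Finally, the Hilbert transform is bounded on $L^2(\R,|\xi|^\theta d\xi)$ for $-1<\theta<1$ \cite{HMW}.

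\section{Gaussian bounds for a cubic vertex}

In this section $x,y,z$ are independent white noises over arbitrary Hilbert spaces $H_1,H_2,H_3$. We are given operators $U_n:H_2\to H_1$, indexed by an orthonormal basis of $H_3$, with $\sum_n\|U_n\|_2^2<\infty$. Put $U_z=\sum_nz_nU_n$. Define $L_x:H_2\to H_3$ and $X\in H_3$ by
\[
(L_xy,z)=(x,U_zy),\qquad X=L_xy .
\]
In particular $L_x^*z=U_z^*x$.

\begin{Definition}[the two measures]
Let $\PP$, with expectation $\langle\cdot\rangle$, be the Gaussian law of $(x,y)$ weighted by $e^{-|L_xy|^2/2}$ and normalized. Let $\QQ$, with expectation $\langle\cdot\rangle_*$, be the Gaussian law of $(x,z)$ weighted by $e^{-|U_z^*x|^2/2}$ and normalized.
\end{Definition}

All the inequalities of this section reduce to finite dimension. Indeed, project each of the three spaces on its first $N$ basis vectors. This preserves hypothesis (\ref{eq:kappa}) below. As $N\to\infty$, the truncations of $X$, $U_z$ and $U_z^*x$ converge in $L^2$ of the Gaussian measure. So the two weights, which lie in $(0,1]$, converge in probability, and the normalizations have positive limits. Each observable is either bounded and convergent in probability, or a Gaussian polynomial of bounded degree convergent in every $L^q$, $q<\infty$. Hence both sides of each inequality converge. {\em In the proofs, the three spaces are therefore finite-dimensional.}

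\subsection{Conditional laws}

Integrating out $y$ in $\PP$, or $z$ in $\QQ$, leaves the same weight for $x$, namely
\[
\det(1+L_x^*L_x)^{-1/2}=\det(1+L_xL_x^*)^{-1/2}.
\]
Thus {\em $x$ has the same law under $\PP$ and $\QQ$}. Each weight is Gaussian in one variable when the other is fixed. So the following conditional laws are centered Gaussian, with the indicated covariances:
\begin{equation}\label{eq:cond}
\begin{array}{ll}
y\text{ given }x,\text{ under }\PP:&(1+L_x^*L_x)^{-1},\\[2pt]
z\text{ given }x,\text{ under }\QQ:&S_x:=(1+L_xL_x^*)^{-1},\\[2pt]
x\text{ given }z,\text{ under }\QQ:&R_z^{-1},\quad R_z:=1+U_zU_z^*.
\end{array}
\end{equation}

\begin{Proposition}\label{prop:gauss}
Let $a\in H_1$, $b\in H_2$, $f\in H_3$, and let $G:H_2\to H_1$ be Hilbert--Schmidt. Put $c_n=(2n-1)!!$.
\begin{enumerate}
\item (moments) The $2n$-th moments of $(x,a)$, $(y,b)$, $(X,f)$ and $(x,Gy)$ under $\PP$ are at most $c_n|a|^{2n}$, $c_n|b|^{2n}$, $c_n|f|^{2n}$ and $c_n^2\|G\|_2^{2n}$ respectively. Moreover $\langle(z,f)^2\rangle_*\le|f|^2$.
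\item (distance to three independent white noises)
\begin{equation}\label{eq:char}
\Big|\big\langle e^{\II(x,a)+\II(y,b)+\II(X,f)}\big\rangle-e^{-(|a|^2+|b|^2+|f|^2)/2}\Big|
\le\big\langle|U_z^*a|^2+|U_zb|^2+(z,f)^2\big\rangle_* .
\end{equation}
\end{enumerate}
\end{Proposition}

{\bf Proof.} Write $L=L_x$ and $S=S_x$. We use the identities
\[
(1+L^*L)^{-1}=1-L^*SL,\qquad L(1+L^*L)^{-1}=SL,\qquad L(1+L^*L)^{-1}L^*=1-S.
\]

1. The three covariances in (\ref{eq:cond}) are $\le1$. So is $1-S$, the covariance of $X$ given $x$. This proves the bounds on linear forms. Given $x$, the variable $(x,Gy)$ is centered Gaussian with variance at most $|G^*x|^2=\sum_k(x,Ge_k)^2$, where $(e_k)$ is an orthonormal basis of $H_2$. By Minkowski's inequality, the $n$-th moment of this sum is at most $c_n\|G\|_2^{2n}$.

2. Given $x$, the variable $(y,b)+(X,f)=(y,b+L^*f)$ is centered Gaussian. By the three identities, its variance is $|b|^2+|f|^2-d(x)$, where
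\[
d(x)=\big(f-Lb,\,S(f-Lb)\big)=\big\langle(z,f-L_xb)^2\,\big|\,x\big\rangle_*\ge0 .
\]
Since $(z,L_xb)=(x,U_zb)$, conditioning on $z$ gives $\langle d\rangle\le2\langle(z,f)^2+|U_zb|^2\rangle_*$. The function $u\mapsto e^{-u/2}$ is $\frac12$-Lipschitz on $[0,\infty)$. So the first term of (\ref{eq:char}) is within $\frac12\langle d\rangle$ of $\langle e^{\II(x,a)}\rangle_*\,e^{-(|b|^2+|f|^2)/2}$.

Given $z$, the variance of $(x,a)$ lies between $|a|^2-|U_z^*a|^2$ and $|a|^2$. Hence $\langle e^{\II(x,a)}\rangle_*$ is within $\frac12\langle|U_z^*a|^2\rangle_*$ of $e^{-|a|^2/2}$. \eop

\subsection{The screening inequality}

It remains to find a reason for $z$ to be small. Let $\kappa$ be such that, as operators,
\begin{equation}\label{eq:kappa}
\sum_nU_nU_n^*\le\kappa,\qquad\sum_nU_n^*U_n\le\kappa .
\end{equation}
The second moments of $z$ under $\QQ$ are dominated by the free ones (Proposition \ref{prop:gauss}). Therefore
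\begin{equation}\label{eq:apriori}
\langle|U_z^*a|^2\rangle_*\le\kappa|a|^2,\qquad\langle|U_zb|^2\rangle_*\le\kappa|b|^2 .
\end{equation}

\begin{Theorem}[screening]\label{th:screen}
Under (\ref{eq:kappa}), every Hilbert--Schmidt operator $G:H_2\to H_1$ satisfies
\[
\big\langle(\tr G^*U_z)^2\big\rangle_*\le(1+\kappa)(1+2\kappa)\,\|G\|_2^2 .
\]
\end{Theorem}

{\bf Proof.} Let $f\in H_3$ have coordinates $f_n=\tr G^*U_n$, so that $\tr G^*U_z=(z,f)$. For every $x$ and every $h\in H_2$,
\begin{equation}\label{eq:trial}
\big\langle(z,f)^2\,\big|\,x\big\rangle_*=(f,S_xf)\le|f-L_xh|^2+|h|^2 .
\end{equation}
Indeed, with $u=S_xf$, the number $(f,u)$ equals both $|u|^2+|L_x^*u|^2$ and $(f-L_xh,u)+(h,L_x^*u)$, and the Cauchy--Schwarz inequality applies.

The inequality in (\ref{eq:trial}) is deterministic, so $h$ may depend on both $x$ and $z$. We choose
\[
h=G^*R_z\,x
\]
and average the right side of (\ref{eq:trial}) under $\QQ$, conditioning now on $z$. Write $R=R_z$. By (\ref{eq:cond}), $x=R^{-1/2}w$ with $w$ standard Gaussian. Then $h=G^*R^{1/2}w$, and
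\[
(L_xh)_n=(x,U_nh)=(w,B_nw),\qquad B_n=R^{-1/2}U_nG^*R^{1/2}.
\]
This quadratic form has mean $\tr B_n=\tr U_nG^*=f_n$, whatever the value of $z$. Its variance is at most $2\|B_n\|_2^2\le2\|U_nG^*R^{1/2}\|_2^2$, since $R\ge1$. Summing over $n$ and using $\sum_nU_n^*U_n\le\kappa$, we get
\[
\big\langle|f-L_xh|^2+|h|^2\,\big|\,z\big\rangle_*\le(2\kappa+1)\,\|G^*R^{1/2}\|_2^2
=(2\kappa+1)\big(\|G\|_2^2+\|U_z^*G\|_2^2\big).
\]
Finally $\langle\|U_z^*G\|_2^2\rangle_*\le\kappa\|G\|_2^2$, by (\ref{eq:apriori}) applied to the columns of $G$. \eop

\section{Bounds}

We return to the model. For $f\in\HH$, define the operator $U(f)$ on $H$ by
\[
(x,U(f)y)=I_\rho\big(v\cdot\hat f(\xi_1+\xi_2)\big).
\]
For compactly supported $f$ this is $\int\partial\A\cdot f$. We have $\tr U(g)^*U(f)=(g,\Gamma f)$, where the {\em bubble} $\Gamma$ is the Fourier multiplier with matrix
\begin{equation}\label{eq:bubble}
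\Gamma_{\epsilon\epsilon'}(\xi)=2\pi\sum_{j_1,j_2\le\rho}\int\frac{\chi_{j_1}(\xi_1)\chi_{j_2}(\xi_2)}{|\xi_1\xi_2|^{1+2\alpha}}\,
\overline{v_\epsilon}\,v_{\epsilon'}\,d\xi_1,\qquad\xi_2=\xi-\xi_1,\quad\epsilon,\epsilon'=\pm .
\end{equation}
This matrix is real, symmetric and even in $\xi$. It is bounded for fixed $\rho$, because (\ref{eq:v}) gives $|v|^2|\xi_1\xi_2|^{-1-2\alpha}\le C(|\xi_1|^{-4\alpha}+|\xi_2|^{-4\alpha})$. So $U$ is bounded from $\HH$ to the Hilbert--Schmidt operators.

By (\ref{eq:X}), $\PP_{\lambda,V,\rho}$ is the measure $\PP$ of section 2 for
\[
H_1=H_2=H,\qquad H_3=\HH,\qquad U_z=\lambda U(J^*z).
\]
Here $\sum_n\|U_n\|_2^2=\E|X|^2<\infty$. The Hubbard--Stratonovich field, restricted to $V$, is $\sigma(f):=(z,Jf)$.

\subsection{One-loop bounds}

For $a,b\in H$, let $T(a,b)\in\HH$ be defined by $(T(a,b),f)=(a,U(f)b)$. Then
\begin{equation}\label{eq:UT}
|U_z^*a|^2=\lambda^2\sum_n\sigma\big(T(a,e_n)\big)^2,\qquad|U_zb|^2=\lambda^2\sum_n\sigma\big(T(e_n,b)\big)^2 .
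\end{equation}

\begin{Lemma}[self-energy]\label{lem:self}
For $a\in H$,
\[
\sum_n\|T(a,e_n)\|_-^2\le C|a|^2,\qquad\sum_n|T(a,e_n)|^2\le C\int|\xi|^{1-4\alpha}|a(\omega)|^2d\omega .
\]
The same bounds hold for $T(e_n,a)$. Consequently (\ref{eq:kappa}) holds with $\kappa$ independent of $V$ and $\rho$.
\end{Lemma}

{\bf Proof.} With $\xi_1=\xi-\xi_2$, the Fourier transform of $T(a,e_n)$ at $-\xi$ is
\[
2\pi\int_{j_2\le\rho}d\omega_2\;e_n(\omega_2)\sum_{j_1\le\rho}\chi_{j_1}(\xi_1)\,v\,|\xi_1\xi_2|^{-1/2-\alpha}a(\xi_1,j_1).
\]
Apply Parseval's identity in $n$, then Jensen's inequality to the sum over $j_1$, then (\ref{eq:v}). For $0\le\theta<1$ this yields
\begin{align*}
\sum_n\int\big|\widehat{T(a,e_n)}(\xi)\big|^2\frac{d\xi}{|\xi|^\theta}
&\le C\int d\omega_1\,|a(\omega_1)|^2\int\frac{\min(|\xi_1|,|\xi_2|)^2\,d\xi_2}{|\xi_1\xi_2|^{1+2\alpha}\,|\xi_1+\xi_2|^\theta}\\
&=C\int d\omega_1\,|a(\omega_1)|^2\,|\xi_1|^{1-4\alpha-\theta}\int\frac{\min(1,|u|)^2\,du}{|u|^{1+2\alpha}\,|1+u|^\theta}.
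\end{align*}
The last integral converges at $0$, at $-1$ and at infinity. Take $\theta=1-4\alpha$ and $\theta=0$ to get the two bounds. The estimate (\ref{eq:v}) is symmetric, so the arguments of $T$ may be exchanged.

Finally, by (\ref{eq:J}), $\sum_k|U_k^*a|^2=\lambda^2\sum_n|JT(a,e_n)|^2\le C|a|^2$, and likewise for $\sum_k|U_kb|^2$. \eop

\begin{Lemma}[bubble]\label{lem:bubble}
There is $\eps>0$ such that $\Gamma(\xi)\ge\eps\Lambda^{1-4\alpha}\,\mathrm{Id}$ for $0<|\xi|\le\eps\Lambda$.
\end{Lemma}

{\bf Proof.} The integrand of (\ref{eq:bubble}) is a non-negative matrix, so we may keep only two regions. The first is $(j_1,j_2)=(\rho-1,\rho)$, $\xi\xi_1<0$. There $|\xi_2|=|\xi_1|+|\xi|$, so $p=1$ for both orderings and $v=(\II\xi_1,0)$. The second is obtained by exchanging the indices $1$ and $2$, and there $v=(0,\II\xi_2)$. After rescaling,
\[
\Gamma(\xi)\ge2\pi\Lambda^{1-4\alpha}\gamma(|\xi|/\Lambda)\,\mathrm{Id},\qquad
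\gamma(r)=\int_0^\infty\frac{\chi_{-1}(u)\chi_0(u+r)\,u^{1-2\alpha}}{(u+r)^{1+2\alpha}}\,du .
\]
The function $\gamma$ is continuous on $[0,\infty)$. At a point $u>0$ where $\chi(Mu)=\frac12$, both $\chi_{-1}$ and $\chi_0$ equal $\frac12$. Hence $\gamma(0)>0$. \eop

\subsection{Vanishing of the $\sigma$-field}

\begin{Proposition}\label{prop:sigma}
For all $V$, $\rho$ and $f\in\HH$, one has $\langle\sigma(f)^2\rangle_*\le C\Lambda^{4\alpha-1}|f|^2$.
\end{Proposition}

{\bf Proof.} Split $f=f_<+f_>$ at the frequency $|\xi|=\eps\Lambda$. By Proposition \ref{prop:gauss} and (\ref{eq:J}),
\[
\langle\sigma(f_>)^2\rangle_*\le|Jf_>|^2\le C\|f_>\|_-^2\le C\Lambda^{4\alpha-1}|f|^2 .
\]
By Lemma \ref{lem:bubble}, $g=\Gamma^{-1}f_<$ belongs to $\HH$. The operator $G=U(g)$ satisfies
\[
\tr G^*U_z=\lambda(z,J\Gamma g)=\lambda\sigma(f_<),\qquad
\|G\|_2^2=(f_<,\Gamma^{-1}f_<)\le\eps^{-1}\Lambda^{4\alpha-1}|f|^2 .
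\]
Theorem \ref{th:screen} now bounds $\langle\sigma(f_<)^2\rangle_*$. \eop

\begin{Corollary}\label{cor:white}
As $\rho\to\infty$ and $V\uparrow\R$, the triple $(x,y,X)$ under $\PP_{\lambda,V,\rho}$ converges, in the sense of finite-dimensional distributions, to three independent white noises $(x,y,w)$ over $H$, $H$ and $\HH$.
\end{Corollary}

{\bf Proof.} We show that the three terms on the right of (\ref{eq:char}) tend to $0$. They are non-negative quadratic forms in $a$, $b$ and $f$, uniformly bounded by (\ref{eq:apriori}) and Proposition \ref{prop:gauss}. So it suffices to consider dense sets.

If $a$ and $b$ have bounded frequency support, the first two terms are $O(\Lambda^{4\alpha-1})$, by (\ref{eq:UT}), Proposition \ref{prop:sigma} and the second bound of Lemma \ref{lem:self}.

The functions $f=|\partial|^{2\alpha-1/2}g$ with $g\in C_c^\infty$ are dense in $\HH$. Indeed, if $f'$ is orthogonal to all of them, the tempered, locally integrable function $|\xi|^{2\alpha-1/2}\widehat{f'}$ vanishes. For such an $f$, we have $(z,f)=\sigma(g)$ as soon as $V$ contains the support of $g$, and Proposition \ref{prop:sigma} applies again. \eop

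\subsection{Final bounds}\label{sec:final}

We now prove Theorem \ref{th:main}.

\medskip

{\em First step (uniform moment bounds).} Let $f^\pm_{s,t}\in\HH$ have $|\partial|^{1/2-2\alpha}{\bf 1}_{[s,t]}$ as its $\pm$ component and $0$ as the other one. It does not depend on $V$ or $\rho$, and $|f^\pm_{s,t}|^2=2K_1|t-s|^{4\alpha}$. For $[s,t]\subset V$, Plancherel's identity gives $(X,f^\pm_{s,t})=\lambda\int_s^t\partial\A^\pm$. So (\ref{eq:split}) becomes
\begin{equation}\label{eq:final}
\A^{\to\rho}(s,t)=(x,\Pi_\rho G_{s,t}\Pi_\rho y)+\frac1\lambda\,(X,f^+_{s,t}-f^-_{s,t}).
\end{equation}
By Proposition \ref{prop:gauss}, Lemma \ref{lem:split} and $c_n\le(2n)^n$,
\begin{equation}\label{eq:mom}
\big\langle|\delta\phi^{\to\rho}(s,t)|^{2n}\big\rangle\le(Cn)^n|t-s|^{2n\alpha},\qquad
\big\langle\A^{\to\rho}(s,t)^{2n}\big\rangle\le(Cn)^{2n}|t-s|^{4n\alpha}.
\end{equation}

{\em Second step (identification of the limit).} As $\rho\to\infty$, $\Pi_\rho a_{s,t}\to a_{s,t}$ in $H$, and $\Pi_\rho G_{s,t}\Pi_\rho\to G_{s,t}$ in Hilbert--Schmidt norm. By Proposition \ref{prop:gauss}, we may replace the first by $a_{s,t}$ and the second by a fixed operator of finite rank. The error in $L^2(\PP_{\lambda,V,\rho})$ is arbitrarily small for $\rho$ large, uniformly in $V$, and the same approximation holds for the free measure.

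After this replacement, $\delta\phi^{\to\rho}(s,t)$ and (\ref{eq:final}) are fixed polynomials in finitely many linear forms of $(x,y,X)$. By Corollary \ref{cor:white}, the finite-dimensional distributions of $(\delta\phi^{\to\rho},\A^{\to\rho})$ converge to those of the free $\delta\phi$ and of (\ref{eq:limit}), with $\delta Y^\pm(s,t)=(w,f^\pm_{s,t})$. The processes $Y^\pm$ are centered Gaussian, with the stated variance and independence properties. By (\ref{eq:mom}), all joint moments converge as well.

\medskip

{\em Third step (tightness).} This is the Kolmogorov argument for rough paths, see \cite[Ch.~3]{FH}. We write it on $[0,1]$. By (\ref{eq:chen}), the function
\[
N(s,t)=\max\big(|\delta\phi^{\to\rho}(s,t)|,\ |\A^{\to\rho}(s,t)|^{1/2}\big)
\]
satisfies $N(s,t)\le N(s,u)+N(u,t)$. Let $D_k$ be its maximum over the dyadic intervals of length $2^{-k}$. By (\ref{eq:mom}), $\langle D_k^q\rangle\le C_q2^{k(1-q\alpha)}$ for all $q\ge1$. An interval with dyadic endpoints is a union of dyadic intervals, at most two of each length. Using also the continuity of $N$,
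\[
\sup_{s<t}\frac{N(s,t)}{|t-s|^{\beta'}}\le2\sum_{k\ge0}2^{k\beta'}D_k .
\]
The right side is bounded in $L^q$, uniformly in $\rho$ and $V\supset[0,1]$, if $0<\beta'<\alpha-1/q$. Pairs that satisfy (\ref{eq:chen}) and are bounded in the norm of exponent $\beta'$ form a relatively compact set for the norm of any exponent $\beta<\beta'$, by the Arzel\`a--Ascoli theorem and interpolation. So the laws are tight, and item 1 follows from the second step.

The Chen identity holds for each $\rho$ and is preserved by uniform limits. By the shuffle identity, the four integrals $\A^{\to\rho}_{ik}$ are continuous functions of $(\delta\phi^{\to\rho},\A^{\to\rho})$. They therefore converge jointly, and the limit satisfies the same identity. This proves item 2.

\medskip

{\em Fourth step (moments of the limit).} The two terms of (\ref{eq:limit}) are independent, and the second is Gaussian with variance $4K_1\lambda^{-2}|t-s|^{4\alpha}$. With Lemma \ref{lem:split} and (\ref{eq:mom}), this gives item 3. It also shows that the second term contributes to no connected moment except the variance. For a Hilbert--Schmidt operator $G$ with singular values $g_k$,
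\begin{equation}\label{eq:det}
\E\,e^{\II u(x,Gy)}=\prod_k(1+u^2g_k^2)^{-1/2}.
\end{equation}
Expanding the logarithm, the odd connected moments of $(x,Gy)$ vanish and that of order $2n$ is $(2n-1)!\sum_kg_k^{2n}$. Taking $G=G_{s,t}$ gives item 4. \eop

\section{The connected moments of the whole free area}

We finally justify point (c) of the introduction. The statement does not involve the interaction, so it applies to any variant of the model.

\begin{Proposition}\label{prop:nogo}
Let $\alpha\in(0,\frac14)$ and $s<t$. For $r\ge3$, the connected moment of order $r$ of $\A^{\to\rho}(s,t)$ under the free measure has a limit $\ell_r\in[0,\infty]$ as $\rho\to\infty$. No real random variable with finite moments of all orders has connected moments $\ell_r$ for all $r\ge3$.
\end{Proposition}

{\bf Proof.} Write $\A^{\to\rho}(s,t)=(x,F_\rho y)$. Since $F_\rho=\Pi_\rho F_{\rho+1}\Pi_\rho$, the $k$-th singular value of $F_\rho$ increases with $\rho$ to a limit $g_k$. By (\ref{eq:det}) and monotone convergence, $\ell_{2n+1}=0$ and $\ell_{2n}=(2n-1)!\sum_kg_k^{2n}$.

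By (\ref{eq:split}), $F_\rho=\Pi_\rho G_{s,t}\Pi_\rho+U(h)$ with $h=({\bf 1}_{[s,t]},-{\bf 1}_{[s,t]})$. The first term stays bounded in Hilbert--Schmidt norm, while $\|U(h)\|_2^2=(h,\Gamma h)\to\infty$ by Lemma \ref{lem:bubble}. Hence $\sum_kg_k^2=\infty$.

Suppose that $\Theta$ has the connected moments $\ell_r$, $r\ge3$. We may center it; let $\tau$ be its variance. Then $\sum_kg_k^4<\infty$, so the series of connected moments has a positive radius of convergence, and so has the moment series. Thus the characteristic function $\varphi$ of $\Theta$ is real-analytic on $\R$, and near $0$
\[
\varphi(u)=\exp\Big(-\frac{\tau u^2}2+\frac12\sum_k\big(u^2g_k^2-\log(1+u^2g_k^2)\big)\Big).
\]
The series converges locally uniformly on the strip $|\mathrm{Im}\,u|<1/g_1$, so the identity holds for all real $u$. Its terms are non-negative there, and the $k$-th term divided by $u^2$ tends to $g_k^2$ as $u\to\infty$. By Fatou's lemma the exponent tends to $+\infty$, contradicting $|\varphi|\le1$. \eop

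{\bf Remark.} In the diagrammatic language of \cite{MU}, the higher connected moments of $\partial\A^\pm$ are polygons. Chains of bubbles can be inserted on their external legs as well as on internal lines, and these insertions screen the legs. This is consistent with (\ref{eq:limit}), where the singular part of the area is exactly Gaussian.

\end{document}
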